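\documentclass[aps,prb,amsmath,amssymb,eqsecnum,onecolumn]{revtex4-1}
\begin{document}

\title{Buckling transitions and clock order of elastic two-dimensional Coulomb crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar ion crystal buckles into three layers when its transverse confinement is weakened. Existing theories map this instability to the six-state clock model, assuming that the phase of the buckling pattern decouples from the in-plane phonons. We remove this assumption. Shear strain acts on the order parameter as a gauge field, with a charge that is nonzero for every completely monotone repulsion. The coupling is marginal at finite temperature, and Coulomb incompressibility does not suppress it. We integrate out the harmonic phonons exactly, at arbitrary coupling, and obtain a self-dual Coulomb gas in which the complex separation $Z$ is replaced by $(Z^3-\alpha\bar Z^3)^{1/3}$. The critical phase survives, with exponents between $1/9$ and $1/4$, but it is governed by fixed points different from those of the clock model: they are scale invariant without being rotation invariant. The shear modulus jumps at both transitions, in complementary directions, by amounts that we calculate without adjustable parameters. A correlation inequality controls the effect of the phonons for a clock term of any strength. The quantum critical point is stable for both ions and dipoles.
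\end{abstract}

\maketitle

\section{Introduction}

In two dimensions, thermal fluctuations can keep a system critical over a whole interval of temperatures \cite{BKT}. The six-state clock model is a standard example. Its phase $\theta$ is disordered by vortices above a temperature $T_{KT}$, and locked by a potential $\cos6\theta$ below a temperature $T_6$. In between, correlations decay isotropically as $R^{-\eta}$, with $1/9\le\eta\le1/4$ \cite{Jose,Elitzur}. This phase is a line of Gaussian fixed points, so another massless field that couples to $\nabla\theta$ can alter it at arbitrarily large distances.

Planar ion crystals offer a way to observe this physics. When the transverse trap is relaxed, the triangular lattice splits into three layers \cite{Dubin,Mitchell}. Podolsky, Shimshoni, Morigi and Fishman \cite{PSMF} mapped the instability to the six-state clock model, derived its parameters, and obtained the thermal and quantum phase diagram. Chou and Nelson \cite{Chou} had earlier found the same classical model for confined colloids.

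A self-assembled crystal does contain other massless fields, namely its in-plane phonons. Reference~\onlinecite{PSMF} froze the planar positions. It conjectured that their thermal fluctuations are negligible because the Coulomb interaction makes the layer incompressible, and it left the dipolar case open. Shamai and Podolsky \cite{Shamai} later included dislocations and phonons (see also Ref.~\onlinecite{Weinstein}), but took the smooth fluctuations of the lattice and of $\theta$ to be independent. The coupling of phonons to the \emph{amplitude} of an order parameter has been studied for quantum transitions near three spatial dimensions \cite{Samanta}.

In the present paper we show that the phase and the phonons are not independent, and we solve the coupled problem. The coupling has the form of the strain-induced gauge field of graphene \cite{graphene}. For imposed or frozen strain, its effect on zone-corner order is known in hexagonal manganites \cite{manganites} and twisted bilayer graphene \cite{Shavit}. Here the strain is a thermally fluctuating field. Our main result is that the correlations in the critical phase are
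\begin{equation}
\langle e^{i\theta({\bf R})}e^{-i\theta(0)}\rangle\propto\left|Z^3-\alpha\bar Z^3\right|^{-\eta/3},\qquad Z=x+iy,
\label{main}
\end{equation}
and that the same function of $Z$ governs all interactions among vortices and clock charges. The clock model is the case $\alpha=0$. In an unpinned crystal $0<\alpha<1$, and $\alpha$ stays nonzero at large distances, even on the transition lines. The limiting exponents $1/4$ and $1/9$ are nevertheless unchanged. The new fixed points have an elastic signature that is absent from the decoupled theories: the shear modulus depends on direction in the critical phase, and only there.

The mapping to a Coulomb gas is exact within the harmonic long-wavelength theory. The transitions are then treated by the Kosterlitz renormalization group (RG), on which the earlier predictions also rest. The positivity of the coupling and the correlation inequality are rigorous.

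The paper is organized as follows. Section~\ref{sec:model} derives the model and its Coulomb gas, with details in Appendices~\ref{app:GL} and \ref{app:gas}. Section~\ref{sec:pd}, supplemented by Appendix~\ref{app:ineq}, treats the phase diagram. Section~\ref{sec:obs} discusses observables, and Sec.~\ref{sec:end} concludes.

\section{Derivation of the field-theoretical model}
\label{sec:model}

We set $k_B=\hbar=1$. Lengths are in units of the lattice constant $a$. Energies are in units of the nearest-neighbor repulsion, which for ions is ${\mathcal K}=Q^2/4\pi\epsilon_0a$. All modes are in equilibrium at one temperature $T$. As in Ref.~\onlinecite{PSMF}, we assume a uniform density and that no first-order change of structure preempts the buckling.

\subsection{Two dimensional crystals with mobile ions}

The ions are labeled by the sites ${\bf R}$ of the lattice generated by $(1/2,\pm\sqrt3/2)$, of density $n=2/\sqrt3$. Each ion has planar position ${\bf R}+{\bf u}$ and height $z$, and feels a trap potential $Cz^2/2$. Two particles at planar distance $d$ and height difference $z$ have energy
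\begin{equation}
V(d)-\tfrac12W(d)z^2+O(z^4).
\end{equation}
For ions $V=1/d$ and $W=1/d^3$. For dipoles polarized along $z$, $V=1/d^3$ and $W=9/d^5$. More generally, we allow any nonzero $W$ that is summable on the lattice and completely monotone in $d^2$,
\begin{equation}
W(d)=\int_0^\infty F(t)\,e^{-td^2}dt,\qquad F\ge0 .
\label{CM}
\end{equation}
This class also contains the screened Coulomb interaction.

For every such $W$, the first transverse mode to soften lies at the zone corner ${\bf K}=(4\pi/3,0)$ (Appendix~\ref{app:GL}). The order parameter is thus defined by
\begin{equation}
z_{\bf R}={\rm Re}\left[\psi\,e^{i{\bf K}\cdot{\bf R}}\right],\qquad\psi=|\psi|e^{i\theta}.
\end{equation}

\subsection{Coupling of the order parameter to strain}

Let $\epsilon_{ab}=(\partial_au_b+\partial_bu_a)/2$, and collect the two shear components in
\begin{equation}
{\bf A}=(\epsilon_{xx}-\epsilon_{yy},\,-2\epsilon_{xy}).
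\end{equation}
A rotation by an angle $\beta$ multiplies $A_x+iA_y$ by $e^{-2i\beta}$. For $\beta=2\pi/3$ this factor equals $e^{i\beta}$, so ${\bf A}$ transforms like $\nabla\theta$. The two also transform alike under the mirror $y\to-y$, and under the mirror $x\to-x$, which sends $\theta\to-\theta$. Hence ${\bf A}\cdot\nabla\theta$ is an invariant, whereas ${\bf A}\times\nabla\theta$ is forbidden. Physically, a shear moves the soft mode from ${\bf K}$ to ${\bf K}+\kappa{\bf A}$, where $\kappa$ is a constant.

The Ginzburg-Landau (GL) free-energy density is therefore
\begin{align}
f_{\rm GL}={}&\frac\gamma2\left|(\nabla-i\kappa{\bf A})\psi\right|^2+(r+g\,\nabla\!\cdot{\bf u})|\psi|^2+u_4|\psi|^4+w\,{\rm Re}\,\psi^6\nonumber\\
&+\frac\mu2{\bf A}^2+\frac B2(\nabla\!\cdot{\bf u})^2+\dots
\label{GL}
\end{align}
Here $r$ is tuned by the trap, and $\mu$ and $B$ are the shear and bulk moduli. Threefold symmetry forbids a coupling of $\psi^2$, without derivatives, to the planar phonons at ${\bf K}$. The coefficients $\gamma$, $u_4$ and $w$ thus keep the values found in Ref.~\onlinecite{PSMF}.

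Appendix~\ref{app:GL} proves that $\kappa>0$ for every interaction of the form \eqref{CM}. At the buckling threshold it gives
\begin{equation}
\begin{array}{l|cccc}
&\gamma&\kappa&\mu&B\\\hline
\text{ions}&0.2226&4.34&0.304&2\pi n^2/q\\
\text{dipoles}&3.03&5.32&2.39&23.9
\end{array}
\label{table}
\end{equation}
For ions, $B$ diverges as the wave vector $q$ tends to zero. This removes compression but leaves shear untouched.

Eliminating the amplitude, and writing ${\bf v}=\nabla\theta$, we obtain
\begin{equation}
f=\frac\rho2({\bf v}-\kappa{\bf A})^2+\frac\mu2{\bf A}^2+\frac B2(\nabla\!\cdot{\bf u})^2+h_6\cos6\theta .
\label{f}
\end{equation}
At mean-field level $\rho=\gamma|\psi|^2$, $h_6=w|\psi|^6$ and $|\psi|^2=-r/2u_4$.

The form of Eq.~\eqref{f} does not rely on mean-field theory. In two dimensions $\theta$ and ${\bf u}$ are dimensionless, so terms with two gradients are marginal and terms with more are irrelevant. By the symmetry analysis above, the only two-gradient invariants, up to total derivatives, are ${\bf v}^2$, ${\bf v}\cdot{\bf A}$, ${\bf A}^2$ and $(\nabla\cdot{\bf u})^2$. Equation~\eqref{f} contains all four.

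\subsection{Mapping to a Coulomb gas}

Consider a wave vector with direction $\hat{\bf q}=(\cos\chi,\sin\chi)$, and let $\hat{\bf t}=(-\sin\chi,\cos\chi)$. For ${\bf u}=u_L\hat{\bf q}+u_T\hat{\bf t}$, the definition of ${\bf A}$ gives ${\bf A}=A_L{\bf e}_L+A_T{\bf e}_T$, where $A_{L,T}=iq\,u_{L,T}$ and
\begin{equation}
{\bf e}_L=\hat{\bf q}\cos3\chi-\hat{\bf t}\sin3\chi,\qquad
{\bf e}_T=-\hat{\bf q}\sin3\chi-\hat{\bf t}\cos3\chi .
\label{e}
\end{equation}
Also $\nabla\cdot{\bf u}=A_L$. Since ${\bf e}_L$ and ${\bf e}_T$ are orthonormal, the Gaussian integrals over $A_L$ and $A_T$ separate. They leave the energy $\frac12{\bf v}^*\!\cdot{\sf M}\,{\bf v}$ for each mode, with
\begin{equation}
{\sf M}=\rho_L\,{\bf e}_L{\bf e}_L+\rho_T\,{\bf e}_T{\bf e}_T,\qquad
\frac1{\rho_L}=\frac1\rho+\frac{\kappa^2}{B+\mu},\qquad
\frac1{\rho_T}=\frac1\rho+\frac{\kappa^2}{\mu}.
\label{M}
\end{equation}
For ions $\rho_L=\rho$ at long wavelengths.

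A smooth phase fluctuation has ${\bf v}\parallel\hat{\bf q}$, and hence the stiffness
\begin{equation}
\rho_\chi=\rho_L\cos^23\chi+\rho_T\sin^23\chi .
\label{rhochi}
\end{equation}
A vortex fixes $\hat{\bf t}\cdot{\bf v}$ instead. Minimizing over $\hat{\bf q}\cdot{\bf v}$ gives it the stiffness $\det{\sf M}/\rho_\chi$. The model is solvable because $\det{\sf M}=\rho_L\rho_T$ does not depend on $\chi$. The phase propagator and the vortex interaction are then proportional to the same function, $1/q^2\rho_\chi$.

We define
\begin{equation}
\bar\rho=\sqrt{\rho_L\rho_T},\qquad
\eta=\frac T{2\pi\bar\rho},\qquad
\alpha=\frac{\sqrt{\rho_L}-\sqrt{\rho_T}}{\sqrt{\rho_L}+\sqrt{\rho_T}},\qquad
D(Z)=Z^3-\alpha\bar Z^3 .
\label{defs}
\end{equation}
Appendix~\ref{app:gas} evaluates the Fourier transforms. The smooth fluctuations give Eq.~\eqref{main}, and a unit vortex has the profile $\theta=\frac13\arg D(Z)$.

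Expanding in $h_6$ introduces clock charges $n_k=\pm1$ of fugacity $y_6\propto h_6/T$. We also include vortices $m_i=\pm1$ of fugacity $y_v$. A neutral configuration of $N_v$ vortices and $N_6$ clock charges has the weight
\begin{equation}
y_v^{N_v}y_6^{N_6}\prod_{i<j}|D_{ij}|^{m_im_j/(3\eta)}\prod_{k<l}|D_{kl}|^{12\eta\,n_kn_l}\prod_{i,k}\left(\frac{D_{ik}}{|D_{ik}|}\right)^{2m_in_k},
\label{gas}
\end{equation}
where $D_{ij}=D(Z_i-Z_j)$. At $\alpha=0$ this is the gas of Ref.~\onlinecite{Jose}. For every $\alpha$ it is invariant under the duality
\begin{equation}
m\leftrightarrow n,\qquad y_v\leftrightarrow y_6,\qquad\eta\to\frac1{36\eta},\qquad\alpha\to\alpha .
\label{dual}
\end{equation}
No expansion in $\kappa$ has been made.

Finally, the difference $1/\rho_T-1/\rho_L$ equals $4\alpha/[(1-\alpha^2)\bar\rho]$. Equation~\eqref{M} therefore gives
\begin{equation}
\frac\alpha{1-\alpha^2}=\frac{\kappa^2T}{8\pi\eta}\left(\frac1\mu-\frac1{B+\mu}\right).
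\label{alpha}
\end{equation}
With the other parameters fixed, the deviation from the clock model is \emph{largest} in an incompressible crystal.

\section{Phase diagram}
\label{sec:pd}

\subsection{Thermal transitions}

To second order in the fugacities, the RG equations of the gas \eqref{gas} at length scale $e^\ell$ are (Appendix~\ref{app:gas})
\begin{align}
\frac{dy_v}{d\ell}&=\Big(2-\frac1{2\eta}\Big)y_v, &\frac{dy_6}{d\ell}&=(2-18\eta)\,y_6,\label{RG1}\\
\frac{d\ln\eta}{d\ell}&=\frac{1+\alpha^2}{1-\alpha^2}\,(Y_v-Y_6), &\frac{d\ln\alpha}{d\ell}&=-(Y_v+Y_6).\label{RG2}
\end{align}
Here $Y_v=2\pi^2Ny_v^2/\eta$ and $Y_6=72\pi^2N\eta\,y_6^2$, and $N$ is the average of $|1-\alpha e^{6i\phi}|^{-4/3}$ over the angle $\phi$.

The plane $y_v=y_6=0$ consists of fixed points labeled by $(\eta,\alpha)$. For every $\alpha<1$ they are stable when $1/9<\eta<1/4$. The critical phase ends at
\begin{equation}
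T_{KT}=\frac\pi2\sqrt{\rho_L\rho_T},\qquad T_6=\frac{2\pi}9\sqrt{\rho_L\rho_T},
\label{Tc}
\end{equation}
where the stiffnesses take their renormalized values at the respective transition. Near either end one fugacity is irrelevant, and the equations for $\eta$ and the other fugacity have the Kosterlitz form. The correlation length thus diverges as $\ln\xi\sim|T-T_c|^{-1/2}$.

Both kinds of charge reduce $\alpha$, but only by a finite factor. The fugacities decay exponentially in $\ell$ inside the phase, and no more slowly than $1/\ell$ on its boundaries. In both cases $\int(Y_v+Y_6)\,d\ell$ converges, so $\alpha$ has a nonzero limit. Equation~\eqref{main} therefore holds at the largest distances, with the usual logarithmic factors on the boundaries. Its sixfold anisotropy cannot be removed by a linear change of coordinates. In the clock model, by contrast, lattice anisotropy disappears at large $R$.

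The Nelson-Kosterlitz relation \cite{NK} is also modified. The helicity modulus at fixed sample shape is $\rho$. For ions, Eq.~\eqref{Tc} gives
\begin{equation}
\frac{\rho}{T_{KT}}=\frac2\pi\,\frac{1+\alpha}{1-\alpha}.
\end{equation}

An elementary dislocation binds one third of a vortex \cite{Shamai}. For ions its scaling dimension is (Appendix~\ref{app:gas})
\begin{equation}
x_d=\frac{\bar\mu}{2\pi T}+\frac1{18\eta},\qquad\bar\mu=\sqrt{\mu(\mu+\kappa^2\rho)} .
\label{xd}
\end{equation}
This has the form found in Ref.~\onlinecite{Shamai}, with both stiffnesses replaced by geometric means. All dislocations are irrelevant for $T<\bar\mu/4\pi$, which we assume.

\subsection{Beyond small fugacities}

The effect of the phonons can also be bounded without an expansion in $y_v$ or $y_6$. We put $\theta$ on a square grid with the Villain interaction, and let ${\mathcal C}=\langle\cos(\theta_i-\theta_j)\rangle$. Let ${\mathcal C}_0(\tau,h)$ be the same correlation in the rigid model ($\kappa=0$), at reduced temperature $\tau=T/\rho$ and reduced clock field $h$. Appendix~\ref{app:ineq} proves that, for all sites, system sizes and $h\ge0$,
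\begin{equation}
{\mathcal C}_0(\tau+\sigma,0)\le{\mathcal C}_0(\tau+\sigma,h)\le{\mathcal C}\le{\mathcal C}_0(\tau,h)\le{\mathcal C}_0(\tau,\infty),\qquad\sigma=\frac{\kappa^2T}\mu .
\label{ineq}
\end{equation}

The outer members belong to the $XY$ and six-state Villain models. Published simulations find power-law decay for $\tau\lesssim1.3$ in the first \cite{Janke}, and for $0.8\lesssim\tau\lesssim1.3$ in the second \cite{Surungan}. Given this numerical input, ${\mathcal C}$ lies between two decaying power laws for $0.8\lesssim\tau\lesssim1.3-\sigma$, whatever the clock field. The interval is nonempty for $\sigma\lesssim0.5$.

\subsection{Quantum critical point and its vicinity}

At $T=0$ the rigid crystal has an $XY$ critical point in $2+1$ dimensions \cite{PSMF}. At this point the conserved current ${\rm Im}\,\psi^*\nabla\psi$ has scaling dimension exactly $2$. The operator $|\psi|^2$ has dimension $3-1/\nu$, where $\nu=0.6717$ \cite{Campostrini}.

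For particles of mass $M$ in zero magnetic field, the strain propagators at imaginary frequency $\omega$ are
\begin{equation}
\langle|A_T|^2\rangle=\frac{q^2}{nM\omega^2+\mu q^2},\qquad
\langle|A_L|^2\rangle=\frac{q^2}{nM\omega^2+(B+\mu)q^2}.
\end{equation}
Under the scaling $\omega\sim q$ they have degree zero, so the strain has dimension $3/2$. The exception is $A_L$ for ions, whose propagator is proportional to $q$ and whose dimension is $2$. The leading RG eigenvalues of the couplings $\kappa$ and $g$ are then
\begin{equation}
\lambda_\kappa=-\tfrac12,\qquad
\lambda_g=\begin{cases}1/\nu-2=-0.511&\text{(ions)},\\1/\nu-3/2=-0.011&\text{(dipoles)}.\end{cases}
\end{equation}
The dipolar entry is the standard criterion for a compressible lattice \cite{Bergman}.

All the eigenvalues are negative, so the quantum critical point is locally stable. For dipoles the corrections to scaling decay very slowly. Uniform relaxation of the area does not make the dipolar transition first order at mean-field level either, since $u_4-g^2/2B\approx110.7-79.5>0$. The quantum scaling of the transition lines found in Ref.~\onlinecite{PSMF} thus remains valid. Equation~\eqref{alpha} agrees with this: along both lines $\alpha$ vanishes linearly with $T$.

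\subsection{Practical considerations for ion traps}

For $w=0$, a uniform shift ${\bf A}\to{\bf A}+{\bf A}_0$ in the first term of Eq.~\eqref{GL} is compensated by $\psi\to e^{i\kappa{\bf A}_0\cdot{\bf R}}\psi$. Amplitude fluctuations and vortices therefore do not renormalize $\kappa$, although they renormalize $\rho$ strongly. The remaining corrections to $\kappa$ and $\mu$ vanish as $r,T\to0$. To leading order we may use the values \eqref{table}, which give
\begin{equation}
\sigma\simeq62\,\frac T{\mathcal K},\qquad\alpha\simeq\frac{2.46}\eta\,\frac T{\mathcal K}.
\label{numbers}
\end{equation}
For singly charged ions with $a=15\,\mu$m, ${\mathcal K}=1.1$ K. At $T=1$ mK one has $\sigma\approx0.06$, well inside the range covered by Eq.~\eqref{ineq}. The temperature is also far below the dislocation threshold $\mu/4\pi\approx0.024\,{\mathcal K}$.

The large value of $\kappa$ makes the locked phase fragile if the trap imposes a mean shear ${\bf A}_0$. The mechanism is the one known in manganites \cite{manganites}. Consider a straight wall normal to ${\bf A}_0$, across which $\theta$ advances by $\pi/3$. Even without relaxing ${\bf u}$, its classical energy per unit length is only
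\begin{equation}
\tfrac43\sqrt{\rho h_6}-\tfrac\pi3\rho\kappa|{\bf A}_0| .
\end{equation}
The first term is the sine-Gordon soliton energy. With $u_4=4.62$ and $w=0.923$ \cite{PSMF}, the total is negative when
\begin{equation}
|{\bf A}_0|>\frac{2|r|}{\pi\kappa u_4}\sqrt{\frac w\gamma}\approx0.065\,|r| .
\end{equation}
The three-layer phase exists only for $|r|<0.21$ \cite{PSMF}. To leading order in $r$, a shear of $1.4\%$ thus makes the locked state unfavorable throughout that range. At any smaller nonzero shear, the classical ground state is incommensurate close enough to threshold.

\section{Measurable signatures of the phase diagram}
\label{sec:obs}

In this section we consider ions, so that $u_L=0$ at long wavelengths. All parameters take their renormalized values.

\subsection{Temperature dependence of the shear modulus}

The static shear modulus $\mu_\chi$ for a wave along $\hat{\bf q}$ is defined by $\langle|u_T|^2\rangle=T/q^2\mu_\chi$. It can be extracted from top-view images, without resolving the layers.

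In the critical phase we substitute
\begin{equation}
\theta_{\bf q}=\theta'_{\bf q}-\kappa\,u_T\sin3\chi .
\label{shift}
\end{equation}
This absorbs the component of ${\bf A}$ along $\hat{\bf q}$. By Eq.~\eqref{e}, the energy of a mode becomes $\frac12q^2(\rho|\theta'|^2+\mu_\chi|u_T|^2)$, with
\begin{equation}
\mu_\chi=\mu+\kappa^2\rho\cos^23\chi\qquad(T_6<T<T_{KT}).
\label{muchi}
\end{equation}

Above $T_{KT}$, free vortices absorb both components of ${\bf A}$, and the modulus is $\mu$ in all directions. Vortices enter only through ${\bf v}-\kappa{\bf A}$. Their singular flow therefore changes $\rho$ but not $\mu$, and $\mu$ is continuous at $T_{KT}$.

Below $T_6$ the phase is locked, and the modulus is $\mu+\kappa^2\rho$ in all directions. Clock charges generate terms that depend on $\theta$ alone. They leave the total coefficient $\mu+\kappa^2\rho$ of ${\bf A}^2/2$ unchanged, so this combination is continuous at $T_6$.

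Comparing with Eq.~\eqref{muchi}, and using $\rho=\bar\rho(1+\alpha)/(1-\alpha)$ with Eq.~\eqref{Tc}, we find that on cooling the modulus rises by
\begin{align}
\Delta\mu_\chi(T_{KT})&=\frac2\pi\,\frac{1+\alpha}{1-\alpha}\,\kappa^2T_{KT}\cos^23\chi,\\
\Delta\mu_\chi(T_6)&=\frac9{2\pi}\,\frac{1+\alpha}{1-\alpha}\,\kappa^2T_6\sin^23\chi .
\end{align}
A wave along a lattice row sees a jump only at the upper transition. A wave at $30^\circ$ to the rows sees one only at the lower transition.

To leading order, the largest relative jumps are $39\,T_{KT}/{\mathcal K}$ and $89\,T_6/{\mathcal K}$. If the trap frequency is swept at $T=1$ mK and $a=15\,\mu$m, they are about $3.5\%$ and $8\%$. In a finite crystal they are rounded, like the ordinary stiffness jump.

\subsection{Diffraction pattern}

At small $k_z$, buckling produces peaks at ${\bf k}_0={\bf G}\pm{\bf K}$, where ${\bf G}$ is a reciprocal lattice vector. Their line shape is the Fourier transform of $\langle e^{i\Phi({\bf R})-i\Phi(0)}\rangle$, with $\Phi={\bf k}_0\cdot{\bf u}\mp\theta$. Equations~\eqref{shift} and \eqref{muchi} give
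\begin{equation}
\langle|\Phi_{\bf q}|^2\rangle=\frac T{q^2}\left[\frac1\rho+\frac{({\bf k}_0\cdot\hat{\bf t}\pm\kappa\sin3\chi)^2}{\mu_\chi}\right].
\end{equation}
Because of the term linear in ${\bf k}_0$, the correlation does not factor into a lattice part and a phase part, as was assumed in Ref.~\onlinecite{Shamai}. At the first peak this term is as large as the pure phonon term, since $\kappa\approx|{\bf K}|$.

The decay exponent depends only on the angular average of the bracket. The linear term contains only the harmonics $6j\pm2$ and averages to zero. The terms independent of ${\bf k}_0$ sum to $1/\rho_\chi$, whose average is $1/\bar\rho$. Likewise $1/\mu_\chi$ has average $1/\bar\mu$. The intensity is therefore $|{\bf k}-{\bf k}_0|^{\eta_{{\bf k}_0}-2}$ times a function of direction, with
\begin{equation}
\eta_{{\bf k}_0}=\frac T{2\pi\bar\rho}+\frac{Tk_0^2}{4\pi\bar\mu}.
\end{equation}
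The additivity of exponents found in Ref.~\onlinecite{Shamai} thus survives, with geometric means as stiffnesses. The peaks at ${\bf K}$ and $-2{\bf K}$ give $\eta=(4\eta_{\bf K}-\eta_{-2{\bf K}})/3$.

\section{Conclusions}
\label{sec:end}

We have extended the theory of buckling to crystals whose ions move in the plane. The planar motion does not decouple, even when the crystal is incompressible. It adds one marginal coupling, which can be treated exactly, and it turns the fixed line of the clock model into a two-parameter family with the correlations \eqref{main}.

The two-step transition, the exponents $1/4$ and $1/9$, and the quantum critical point all survive. The isotropy of the critical phase and the universal jump of the helicity modulus do not. The new jumps of the shear modulus allow both transitions to be located from planar positions alone.

Equation~\eqref{f} follows from symmetry, so the results also apply to other unpinned triangular crystals with the same order parameter. We have not treated crystals in which laser cooling holds the planar and transverse modes at different temperatures, or the inhomogeneous strain of a finite trap.

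\appendix

\section{Parameters of the GL free energy}
\label{app:GL}

\subsection{The soft mode}

Take $z_{\bf R}={\rm Re}[\psi e^{i{\bf k}\cdot{\bf R}}]$ in a lattice with uniform strain $\epsilon$. At order $|\psi|^2$, the energy per unit undeformed area is $|\psi|^2\Omega/2\sqrt3$, where
\begin{equation}
\Omega=C-\sum_{{\bf R}\ne0}W(|{\bf R}+\epsilon{\bf R}|)\,(1-\cos{\bf k}\cdot{\bf R}).
\end{equation}
At $\epsilon=0$, the ${\bf k}$-dependent part is a positive superposition of the sums $\sum_{\bf R}e^{-tR^2}\cos{\bf k}\cdot{\bf R}$. By Poisson summation, each is proportional to $\sum_{\bf G}e^{-|{\bf k}+{\bf G}|^2/4t}$. Baernstein \cite{Baernstein} proved that a sum of equal Gaussians on a triangular lattice is minimal at the centers of the triangles, for every width. Here these centers are $\pm{\bf K}$. The same argument was used for ionic lattices in Ref.~\onlinecite{Betermin}.

\subsection{The strain coupling}

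Set ${\bf k}={\bf K}+{\bf q}$, and let $\phi$ be the polar angle of ${\bf R}$. The term of $\Omega$ bilinear in ${\bf q}$ and $\epsilon$ is
\begin{equation}
-\sum_{\bf R}W'(R)R^2\,(\hat{\bf R}\cdot\epsilon\hat{\bf R})({\bf q}\cdot\hat{\bf R})\sin{\bf K}\cdot{\bf R}.
\end{equation}
The factor $\sin{\bf K}\cdot{\bf R}$ is invariant under rotations by $2\pi/3$ and under $y\to-y$. Averaging over these operations replaces $(\hat{\bf R}\cdot\epsilon\hat{\bf R})({\bf q}\cdot\hat{\bf R})$ by $\frac14{\bf q}\cdot{\bf A}\cos3\phi$. Matching $\Omega/2\sqrt3$ to $\frac\gamma2q^2-\gamma\kappa\,{\bf q}\cdot{\bf A}$ gives
\begin{equation}
\gamma=-\frac1{4\sqrt3}\sum_{\bf R}WR^2\cos{\bf K}\cdot{\bf R},\qquad
\gamma\kappa=\frac1{8\sqrt3}\sum_{\bf R}W'R^2\cos3\phi\,\sin{\bf K}\cdot{\bf R}.
\end{equation}
The sums are to be performed under the integral \eqref{CM}. Differentiation under that integral is legitimate also for ions, because near ${\bf K}$ the Poisson-summed form and its derivatives are exponentially small as $t\to0$.

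Two classical identities \cite{Borwein,Serre} evaluate the Gaussian sums:
\begin{align}
\sum_{\bf R}e^{-tR^2}\cos{\bf K}\cdot{\bf R}&=\prod_{j\ge1}\frac{(1-e^{-jt})^3}{1-e^{-3jt}}\equiv b(t),\\
-\frac1{3\sqrt3}\sum_{\bf R}e^{-tR^2}R^3\cos3\phi\,\sin{\bf K}\cdot{\bf R}&=e^{-t}\prod_{j\ge1}(1-e^{-3jt})^8\equiv E(t).
\end{align}
Hence
\begin{equation}
\gamma=\frac1{4\sqrt3}\int_0^\infty F(t)\,b'(t)\,dt,\qquad
\gamma\kappa=\frac34\int_0^\infty t\,F(t)\,E(t)\,dt .
\end{equation}
Each factor of $b$ equals $(1-X)^2/(1+X+X^2)$ with $X=e^{-jt}$, and so increases with $t$. Thus $b'>0$. Since also $E>0$, both $\gamma$ and $\kappa$ are strictly positive.

\subsection{Values for ions and dipoles}

Write $E=\sum_jc_je^{-jt}=e^{-t}-8e^{-4t}+20e^{-7t}-\dots$. For $W=W_0R^{-p}$ one has $F=W_0t^{p/2-1}/\Gamma(p/2)$, so that
\begin{equation}
\gamma\kappa=\tfrac38\,pW_0\,L(1+p/2),\qquad L(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}E(t)\,dt .
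\end{equation}
The function $E$ is the eighth power of the Dedekind function. It obeys $E(t_0/y)=y^4E(t_0y)$ with $t_0=2\pi/3$, which gives the rapidly convergent series
\begin{equation}
L(s)=\frac{t_0^s}{\Gamma(s)}\sum_jc_j\int_1^\infty e^{-jt_0y}\left(y^{s-1}+y^{3-s}\right)dy .
\end{equation}
Two terms suffice:
\begin{equation}
L(\tfrac52)\approx4.775\,(0.1801-0.0005)\approx0.858,\qquad
L(\tfrac72)\approx4.001\,(0.2393-0.0005)\approx0.955 .
\end{equation}
Thus $\gamma\kappa=0.965$ for ions and $16.12$ for dipoles. The corresponding values of $\gamma$ are $0.2226$ and $9\times0.3366$ \cite{PSMF}.

For $V=R^{-s}$, the energy density of the flat crystal is $e_0=\sum_{{\bf R}\ne0}R^{-s}/\sqrt3$. It equals $-2.433$ for ions, with the neutralizing background included \cite{Bonsall}, and $6.371$ for dipoles. An area-preserving shear of size $A$ maps $R^2$ to $R^2(\cosh A+\sinh A\cos2\phi)$. Expanding to second order gives $\mu=s(s-2)e_0/8$.

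For dipoles $e_0\propto n^{5/2}$, so $B=15e_0/4$. Dilating $\Omega$ gives
\begin{equation}
g=\frac5{4\sqrt3}\sum_{{\bf R}\ne0}W(1-\cos{\bf K}\cdot{\bf R})=61.65,
\end{equation}
where the sum equals $18\times4.746$. The quartic coefficient is $u_4=110.7$ \cite{PSMF}.

\section{Effective theory for phase fluctuations}
\label{app:gas}

\subsection{Propagator and vortex profile}

Equations~\eqref{e} and \eqref{M} give $\hat{\bf q}\cdot{\sf M}\hat{\bf t}=-\frac12(\rho_L-\rho_T)\sin6\chi$. With $S=(\sqrt{\rho_L}+\sqrt{\rho_T})^2/4$, we have
\begin{equation}
\rho_\chi=S\,|1+\alpha e^{6i\chi}|^2,\qquad\bar\rho=S(1-\alpha^2),\qquad\rho_L-\rho_T=4\alpha S .
\end{equation}
Therefore
\begin{equation}
P+i\tilde P\equiv\frac{\bar\rho+i\,\hat{\bf q}\cdot{\sf M}\hat{\bf t}}{\rho_\chi}
=\frac{1-\alpha e^{6i\chi}}{1+\alpha e^{6i\chi}}=1+2\sum_{j\ge1}(-\alpha)^je^{6ij\chi}.
\label{Poisson}
\end{equation}
For $m\ge1$, the Bessel integral $\int_0^\infty J_m(x)\,dx/x=1/m$ implies
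\begin{equation}
\int\frac{d^2q}{(2\pi)^2}\,\frac{e^{i{\bf q}\cdot{\bf R}}\,e^{im\chi}}{q^2}=\frac{i^me^{im\phi}}{2\pi m}.
\label{FT}
\end{equation}
Applying this to each term of $P$, with $i^{6j}=(-1)^j$, gives up to a constant
\begin{equation}
U({\bf R})\equiv\int\frac{d^2q}{2\pi}\,\frac{1-\cos{\bf q}\cdot{\bf R}}{q^2}\,P
=\ln R-\frac13\sum_{j\ge1}\frac{\alpha^j}j\cos6j\phi=\frac13\ln|D(Z)| .
\end{equation}

Now write ${\bf v}=v_\parallel\hat{\bf q}+v_\perp\hat{\bf t}$ and complete the square:
\begin{equation}
{\bf v}^*\!\cdot{\sf M}{\bf v}=\frac{\bar\rho}P\,\big|v_\parallel+\tilde Pv_\perp\big|^2+\bar\rho P\,|v_\perp|^2 .
\label{square}
\end{equation}
The first term describes smooth fluctuations of variance $TP/\bar\rho q^2$. They give the correlation $e^{-\eta U}$, which is Eq.~\eqref{main}. They also give a factor $e^{36\eta\,n_kn_lU}$ for each pair of insertions $e^{6in_k\theta}$.

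The vortex density $m_{\bf q}$ fixes $iqv_\perp=2\pi m_{\bf q}$. The second term of Eq.~\eqref{square} then gives a factor $e^{m_im_jU/\eta}$ for each pair of vortices.

Around a unit vortex, the first term is minimized by $v_\parallel=-\tilde Pv_\perp$. This adds $\delta\theta_{\bf q}=2\pi\tilde P/q^2$ to the ordinary profile $\phi$. By Eqs.~\eqref{Poisson} and \eqref{FT},
\begin{equation}
\theta=\phi+\frac13\sum_{j\ge1}\frac{\alpha^j}j\sin6j\phi=\frac13\arg D(Z).
\end{equation}
Evaluating $e^{6in_k\theta}$ on this profile gives the last product in Eq.~\eqref{gas}.

\subsection{Flow equations}

Since $|D|^{1/3}$ is homogeneous of degree one, Eq.~\eqref{gas} assigns dimension $1/2\eta$ to a vortex and $18\eta$ to a clock charge. This gives Eq.~\eqref{RG1}.

We take $|D|\ge1$ as the cutoff, and remove the neutral pairs whose separation ${\bf s}$ obeys $1<|D|^{1/3}<e^{d\ell}$. This shell has radius $|1-\alpha e^{6i\phi}|^{-1/3}$ and sixfold symmetry. Its second moment is therefore $\int s_as_b\,d^2s=\pi N\delta_{ab}\,d\ell$.

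A pair of clock charges contributes $y_6^2e^{6i{\bf s}\cdot{\bf v}}$. Expanding to second order adds $-18\pi Ny_6^2\,d\ell\int{\bf v}^2d^2R$ to the logarithm of the weight. Hence
\begin{equation}
d\rho_L=d\rho_T=36\pi NTy_6^2\,d\ell=\bar\rho\,Y_6\,d\ell .
\end{equation}
By Eq.~\eqref{defs}, $d\ln\alpha=-Y_6\,d\ell$ and $d\ln\bar\rho=Y_6\,d\ell\,(1+\alpha^2)/(1-\alpha^2)$. The duality \eqref{dual} exchanges $Y_6$ with $Y_v$ and supplies the vortex terms of Eq.~\eqref{RG2}.

\subsection{Dislocations}

Consider a defect with Burgers vector ${\bf b}$ and vorticity $m$. It fixes $|v_\perp|=2\pi|m|/q$ and $|\hat{\bf t}\cdot\epsilon\hat{\bf t}|=|{\bf b}\cdot\hat{\bf t}|/q$. For ions ${\rm tr}\,\epsilon=0$, so the second condition reads $|A_L|=2|{\bf b}\cdot\hat{\bf t}|/q$. Minimizing Eq.~\eqref{f} over $v_\parallel$ and $A_T$ leaves
\begin{equation}
\frac\mu2|A_L|^2+\frac{\rho\mu}{2\mu_\chi}\,|v_\perp+\kappa A_L\sin3\chi|^2,
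\end{equation}
with $\mu_\chi$ given by Eq.~\eqref{muchi}. Since $\mu_\chi=\bar\mu/P$, the diagonal terms are $\frac12P(\bar\mu|A_L|^2+\bar\rho|v_\perp|^2)$. The cross term has zero angular average. In a sample of size $L_0$ the energy is thus
\begin{equation}
\left(\frac{\bar\mu b^2}{2\pi}+\pi\bar\rho\,m^2\right)\ln L_0 .
\end{equation}
Setting $b=1$ and $m=1/3$ gives Eq.~\eqref{xd}.

\section{Proof of the correlation inequality}
\label{app:ineq}

Take a finite square grid, with $\theta=0$ on the boundary. On each bond $b=(ij)$ let $v_b=\theta_i-\theta_j-2\pi l_b$, where the integers $l_b$ are summed over. Measuring $\theta$ from a minimum of the clock term, the weight is
\begin{equation}
\exp\Big[-\frac1{2\tau}\sum_b(v_b-a_b)^2+h\sum_i\cos6\theta_i\Big]
\end{equation}
times the Gaussian weight of the free phonons. Here $a_b$ is the bond length times the component of $\kappa{\bf A}$ along $b$, averaged over the grid cell centered on $b$.

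The variables $a_b/\kappa$ are projections of ${\bf A}$ on orthonormal functions. For $B\ge0$ the covariance of the free field ${\bf A}$ is at most $T/\mu$. The covariance matrix $\Sigma$ of the $a_b$ therefore obeys $0\le\Sigma\le\sigma$. Integrating out the phonons gives the weight
\begin{equation}
\exp\Big[-\tfrac12\,v\cdot{\sf Q}v+h\sum_i\cos6\theta_i\Big],\qquad
\frac1{\tau+\sigma}\le{\sf Q}=(\tau+\Sigma)^{-1}\le\frac1\tau .
\label{Q}
\end{equation}

It remains to show that ${\mathcal C}$ increases with $h$, and with ${\sf Q}$ in the order of positive matrices. We combine Ginibre's duplication method \cite{Ginibre} with the coset decomposition of Regev and Stephens-Davidowitz \cite{RSD}. The latter was applied to height models in Ref.~\onlinecite{AHPS}.

The allowed $v$ form a closed additive group $\Lambda$. It consists of the bond fields whose sum along any closed or boundary-to-boundary path is a multiple of $2\pi$. Summing over $l_b$ and integrating over $\theta$ gives the translation-invariant measure on $\Lambda$. Both $\cos(\theta_i-\theta_j)$ and $\cos6\theta_i$ have the form $\cos(p\cdot v)$ for a real vector $p$. We denote the vector belonging to $\cos6\theta_i$ by $p_i$.

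Take two independent copies, $v=s+d$ and $v'=s-d$. The pair $(s,d)$ ranges over the union of the sets $c\times c$, where $c$ runs over the finitely many cosets of $\Lambda$ in $\frac12\Lambda$. We use
\begin{align}
\cos(p\cdot v)+\cos(p\cdot v')&=2\cos(p\cdot s)\cos(p\cdot d),\\
\cos(p\cdot v)-\cos(p\cdot v')&=-2\sin(p\cdot s)\sin(p\cdot d).
\end{align}
For any real vectors $p$ and $p'$, the covariance of $\cos(p\cdot v)$ and $\cos(p'\cdot v)$ is then a positive multiple of
\begin{equation}
\sum_c\int_{c\times c}H(s)\,H(d)\,\exp\Big[2h\sum_i\cos(p_i\cdot s)\cos(p_i\cdot d)\Big],
\end{equation}
where $H(s)=e^{-s\cdot{\sf Q}s}\sin(p\cdot s)\sin(p'\cdot s)$. Expanding the exponential gives a sum of squares with nonnegative coefficients. The covariance is therefore nonnegative.

Choosing $p'=p_i$ shows that ${\mathcal C}$ increases with $h$. Expanding to second order in $p'$ shows that the covariance of $\cos(p\cdot v)$ with $(p'\cdot v)^2$ is nonpositive. Hence ${\mathcal C}$ increases when a positive rank-one matrix is added to ${\sf Q}$, and so when any positive matrix is added. With the bounds in Eq.~\eqref{Q}, this proves Eq.~\eqref{ineq}.

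\end{document}
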